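# An exponential constant for the filling problem in the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotterrer proved that every cellular mod 2 $k$-cycle $z$ in a cube of any dimension has a filling with at most $c_k\|z\|^{1+1/k}$ faces, where $c_k$ grows factorially. We prove the inequality with $c_k=150^{k+2}$. We also prove it with $c_k$ replaced by $6\exp\big(28\sqrt{2+\log\|z\|}\big)$, a factor that does not depend on $k$. Both bounds hold for integer and other discrete coefficients, and in every CAT(0) cube complex.

## 1. Introduction

Let $Q_n=[0,1]^n$ with its usual cell structure. The *direction set* of a face is the set of coordinates that vary on it. We write $B(v,r)$ for the closed $\ell^1$-ball in $Q_n$. Logarithms are natural.

Fix an abelian group $G$ with an integer-valued norm, so that $|g|=|-g|$, $|g+h|\le|g|+|h|$, and $|g|=0$ exactly when $g=0$. The main examples are $\mathbb Z_2$ and $\mathbb Z$. For a cellular chain $z=\sum z_\sigma\sigma$ with coefficients in $G$, put $\|z\|=\sum|z_\sigma|$. For a $k$-cycle $z$ with $k\ge1$, put
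$$\operatorname{Fill}(z)=\min\{\|y\|:\partial y=z\}.$$
Let $c_k(G)$ be the least constant such that $\operatorname{Fill}(z)\le c_k(G)\|z\|^{1+1/k}$ for all $n$ and all $k$-cycles $z$ in $Q_n$.

### Previous results

Dotterrer [2] showed that the exponent $1+1/k$ is optimal and that
$$\frac{(k!)^{1/k}}{2^{1+1/k}(k+1)}\ \le\ c_k(\mathbb Z_2)\ \le\ d_k:=\prod_{i=1}^k\big(2^{1/(i+1)}-1\big)^{-1}.$$
The lower bound tends to $1/(2e)$, while $d_k=k!\,e^{O(k)}$. He pointed out this gap and suggested that the constant might be improved. To my knowledge, no better order of growth has been proved since.

Weis [13] observed that Dotterrer's argument works over $\mathbb Z$ and transferred the inequality to CAT(0) cube complexes. Malacan [9, Appendix A] proved a filling inequality in discrete tori whose constant is independent of $k$ but linear in the ambient dimension.

For integral currents, sharp inequalities are known in Euclidean space (Almgren [1]) and in CAT(0) spaces (OpenAI [10], Lytchak [8]). Those fillings are not cellular. Their constant tends to $0$ with $k$, so by the lower bound above it cannot be valid for cellular fillings.

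### New results

**Theorem 1.** *Let $n,k\ge1$. Every nonzero cellular $k$-cycle $z$ in $Q_n$ with coefficients in $G$ satisfies*

**(a)** $\quad\operatorname{Fill}(z)\le150^{k+2}\,\|z\|^{1+1/k}$,

**(b)** $\quad\operatorname{Fill}(z)\le6\exp\!\big(28\sqrt{2+\log\|z\|}\big)\,\|z\|^{1+1/k}$.

*The same inequalities hold in every CAT(0) cube complex.*

Part (a) lowers the growth of the constant from factorial to exponential. Part (b) implies that for every $\varepsilon>0$,
$$\operatorname{Fill}(z)\le C_\varepsilon\|z\|^{1+1/k+\varepsilon},\qquad C_\varepsilon=6e^{2\varepsilon+196/\varepsilon}.$$
Here the constant is independent of both $n$ and $k$. I do not settle whether $c_k(\mathbb Z_2)$ itself is bounded.

The numerical constants are not optimized, and (a) improves on $d_k$ only for large $k$. Section 6 gives a short separate argument that improves on $d_k$ for every $k\ge2$.

Both parts of Theorem 1 follow from a linear inequality that depends only on a count of directions and a covering number.

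**Theorem 2.** *Let $z$ be a nonzero $k$-cycle in $Q_n$, let $L\ge1$, and let $A\subset\{0,1\}^n$ have $N$ elements. Suppose that*

1. *the faces in the support of $z$ have at most $L^k/2$ distinct direction sets, and*
2. *each of these faces is contained in $B(v,kL)$ for some $v\in A$.*

*Then for every $D>0$, with $a=(2+\log N)/D$ and the convention $0^0=1$,*
$$\operatorname{Fill}(z)\le2L\,(1+14ae^D)\Big(\sum_{j=0}^k\frac{(64aj)^{j/2}}{j!}\Big)\|z\|.\tag{1}$$
*In particular,*
$$\operatorname{Fill}(z)\le3L\exp\!\big(28\sqrt{2+\log N}\big)\|z\|.\tag{2}$$

### Method

The induction in [2] loses a factor of order $k$ in passing from dimension $k-1$ to dimension $k$. We use the inequality in dimension $k-1$ only to bound the covering number of a smallest counterexample. By (2), the previous constant then enters the new one only through a factor $\exp\big(O(\sqrt{k\log c_{k-1}})\big)$, which is compatible with exponential growth.

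To prove Theorem 2, we reveal each coordinate of a point with probability $1/L$ and reconstruct the point approximately from $A$. With probability at least $1/2$, the reconstruction map collapses every face of $z$. We then bound the volume of the straight-line homotopy to this map.

Several ingredients adapt known ideas. Lemma 3 is an averaging argument in the style of Federer and Fleming [4]. The Gaussian-tilted measures of Section 3 are of the kind used in stochastic localization [3], and the derivative formula there is the Gaussian calculation behind the I–MMSE identity [6]. Averaging over scales is familiar from Lipschitz extension, as in [7]. The ball-growth argument in Section 5 follows Gromov [5] and Wenger [14].

## 2. From smooth homotopies to cellular fillings

For a multivector $\xi=\sum_T\xi_Te_T\in\Lambda^j\mathbb R^n$, put $|\xi|_1=\sum_T|\xi_T|$. This norm satisfies $|\xi\wedge\xi'|_1\le|\xi|_1|\xi'|_1$.

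Let $F:[0,1]\times Q_n\to Q_n$ be smooth, and let $\sigma$ be a $k$-face with direction set $S$. Define
$$\operatorname{vol}_F(\sigma)=\int_0^1\!\!\int_\sigma\Big|\partial_sF\wedge\bigwedge_{l\in S}\partial_lF\Big|_1\,dx\,ds.$$

**Lemma 3.** *Let $z$ be a $k$-cycle. Suppose that $F(0,x)=x$, and that $F(1,\cdot)|_\sigma$ has rank less than $k$ everywhere, for each $\sigma$ in the support of $z$. Then*
$$\operatorname{Fill}(z)\le\sum_\sigma|z_\sigma|\operatorname{vol}_F(\sigma).$$

*Proof.* Choose $\theta\in(0,1)^n$ uniformly at random. A subscript $T\subset\{1,\dots,n\}$ denotes projection to the coordinates in $T$. By Sard's theorem, the following hold almost surely for every face $E$ of $[0,1]\times Q_n$ and every $T$:

- if $|T|>\dim E$, then $\theta_T\notin F_T(E)$;
- if $|T|=\dim E$, then $\theta_T$ is a regular value of $F_T|_E$.

In the second case, $\theta_T$ has finitely many preimages in $E$, all in its interior. Let $\nu(E,T)$ be their number. The area formula gives
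$$\mathbb E\,\nu(E,T)=\int_E|\det D(F_T|_E)|.\tag{3}$$

Fix such a $\theta$ and a small $\epsilon>0$. Define $\rho:Q_n\to Q_n$ coordinatewise: $\rho_i(x)$ is $0$ for $x_i\le\theta_i-\epsilon$, is $1$ for $x_i\ge\theta_i+\epsilon$, and is affine in between. Take $\epsilon$ so small that at no point of a $d$-face do $d+1$ coordinates satisfy $|F_i-\theta_i|\le\epsilon$. This is possible by the first property and compactness. Then $\rho\circ F$ is cellular, so it induces a chain map $\Phi$.

Let $E$ be a $d$-face of the domain, and let $E'$ be a $d$-face of $Q_n$ with direction set $T$. The integer coefficient of $E'$ in $\Phi(E)$ is the sum of the local degrees at the preimages of the centre of $E'$. Each such preimage satisfies $F_T=\theta_T$ and has local degree $\pm1$. Different centres have disjoint preimages. Hence, as an integer chain,
$$\|\Phi(E)\|\le\sum_{|T|=d}\nu(E,T).\tag{4}$$

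The map $\rho$ sends each face to itself with degree one, so $\Phi(\{0\}\times z)=z$. By (3), (4) and the rank hypothesis, $\Phi(\{1\}\times z)=0$ almost surely. Thus $y=-\Phi([0,1]\times z)$ fills $z$, and
$$\|y\|\le\sum_\sigma|z_\sigma|\sum_{|T|=k+1}\nu([0,1]\times\sigma,T).$$
By (3), the right side has expectation $\sum_\sigma|z_\sigma|\operatorname{vol}_F(\sigma)$. ∎

## 3. A smoothed nearest-point map

Fix a set $A\subset\{0,1\}^n$ with $N\ge1$ elements and weights $w_1,\dots,w_n\ge0$. For $x\in Q_n$ and $p\in A$, put
$$d_w(x,p)=\sum_iw_i|x_i-p_i|.$$
Let $g$ be a standard Gaussian vector in $\mathbb R^n$. For $t\ge0$, define
$$Z_t(x,g)=\sum_{p\in A}\exp\big(-t\,d_w(x,p)+\sqrt t\,g\cdot p\big).$$
Write $\langle\cdot\rangle$ for the average over $p\in A$ with probabilities proportional to these summands. Set
$$m_t(x)=\mathbb E_g\langle p\rangle\in Q_n.$$

Since $|x_i-p_i|=x_i+p_i(1-2x_i)$, we can also write
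$$m_t(x)=\mathbb E_g\nabla\Psi(h+\sqrt t\,g),\qquad\Psi(h)=\log\sum_{p\in A}e^{h\cdot p},\qquad h_i=tw_i(2x_i-1).\tag{5}$$
Every derivative of $\Psi$ of positive order is bounded. So $m_t$ is smooth in $x$, and the differentiations and integrations by parts below are justified.

**Lemma 4.**

**(i)** *For every $l$, we have $|\partial_lm_t(x)|_2\le w_l\sqrt t$.*

**(ii)** *Suppose that $x\in Q_n$, $v\in A$ and $K\ge0$ satisfy $d_w(x,p)\ge|p-v|_1-K$ for all $p\in A$. Then for every $\tau>0$,*
$$\int_0^\tau|m_t(x)-v|_1\,dt\le2\log N+2\tau\big(K+d_w(x,v)\big).$$

*Proof.* (i) Denote partial derivatives of $\Psi$ by subscripts. By (5), the symmetry $\Psi_{il}=\Psi_{li}$, and Gaussian integration by parts in $g_i$,
$$\partial_lm_{t,i}=2tw_l\,\mathbb E_g\Psi_{il}(h+\sqrt t\,g)=2\sqrt t\,w_l\,\mathbb E_g\Big[g_i\Big(\Psi_l(h+\sqrt t\,g)-\tfrac12\Big)\Big].$$
The $g_i$ are orthonormal in $L^2$, and $0\le\Psi_l\le1$. Bessel's inequality therefore gives $\sum_i(\partial_lm_{t,i})^2\le tw_l^2$.

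(ii) Put $R(t)=|m_t(x)-v|_1$. Since $v$ is a vertex, $|\cdot-v|_1$ is affine on $Q_n$. Hence $R(t)=\mathbb E_g\langle|p-v|_1\rangle$.

Let $f(t)=\mathbb E_g\log Z_t(x,g)$. For $t>0$, Gaussian integration by parts gives
$$f'(t)=-\mathbb E_g\langle d_w(x,p)\rangle+\frac12\,\mathbb E_g\sum_i\big(\langle p_i^2\rangle-\langle p_i\rangle^2\big).$$
The first term is at most $K-R(t)$. The variance of $p_i$ is at most $\langle(p_i-v_i)^2\rangle=\langle|p_i-v_i|\rangle$, so the second term is at most $R(t)/2$. Thus
$$f'(t)\le K-\tfrac12R(t).$$
Now $f(0)=\log N$, and keeping only the summand $p=v$ shows that $f(\tau)\ge-\tau d_w(x,v)$. Integrating over $[0,\tau]$ proves the claim. ∎

## 4. Proof of Theorem 2

Choose a random set $W\subset\{1,\dots,n\}$ containing each element independently with probability $1/L$. Put
$$w_i=2L\cdot\mathbf 1_{i\in W},\qquad w(I)=\sum_{i\in I}w_i,\qquad\tau=\frac1{4kL}.$$
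Let $m_t$ be the map of Section 3 for these weights. From now on, probabilities and expectations refer to $W$.

Let $\varphi(u)=3u^2-2u^3$. It maps $[0,1]$ to itself. For $u\in[0,1]$ and $u_0\in\{0,1\}$,
$$|\varphi(u)-u_0|\le\tfrac98|u-u_0|,\qquad\varphi'(u)^2\le\tfrac{16}3|u-u_0|.\tag{6}$$
For $u_0=0$, these follow from $3u-2u^2\le9/8$ and $u(1-u)^2\le4/27$. The case $u_0=1$ follows from $\varphi(1-u)=1-\varphi(u)$.

Apply $\varphi$ coordinatewise and define
$$b(x)=\frac1D\int_{\tau e^{-D}}^{\tau}\varphi(m_t(x))\,\frac{dt}t,\qquad F(s,x)=(1-s)x+s\,b(x).$$
The measure $dt/(Dt)$ has total mass one on this interval, so $b$ and $F$ take values in $Q_n$. Both maps are smooth, and $b$ depends only on the coordinates in $W$.

In Steps 1–3, fix a face $\sigma$ in the support of $z$. Let $S$ be its direction set, and choose $v\in A$ with $\sigma\subset B(v,kL)$.

### Step 1. The total error over all scales

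We claim that there is a random variable $\alpha\ge0$, independent of $W\cap S$, such that
$$\frac1D\int_0^\tau|m_t(x)-v|_1\,dt\le3\alpha\quad\text{for all }x\in\sigma,\tag{7}$$
and
$$\mathbb E\,\alpha^q\le a^q\quad\text{for }0\le q\le2k.\tag{8}$$

Let $U$ be the set of coordinates in which some point of $\sigma$ differs from $v$. Then $S\subset U$. Also $|U|\le kL$, because some vertex of $\sigma$ differs from $v$ in all of $U$. Define
$$I_p=\{i\notin U:p_i\ne v_i\},\qquad K_0=\max_{p\in A}\big(|I_p|-w(I_p)\big).$$
Taking $p=v$ shows that $K_0\ge0$. For $x\in\sigma$ and $p\in A$,
$$d_w(x,p)\ge w(I_p)\ge|p-v|_1-kL-K_0,\qquad d_w(x,v)\le2kL+w(U\setminus S).$$
Put $X=\big(K_0+w(U\setminus S)\big)/(2L)$. Lemma 4(ii) gives (7) with
$$\alpha=\frac1{3D}\Big(2\log N+\frac32+\frac Xk\Big).$$
This variable depends only on $W\setminus S$.

It remains to prove (8). For any set $I$,
$$\mathbb E\,e^{-w(I)/(2L)}=\Big(1-\frac{1-e^{-1}}L\Big)^{|I|}\le e^{-|I|/(2L)}.$$
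Summing over $p\in A$ gives $\mathbb E\,e^{K_0/(2L)}\le N$. Moreover,
$$\mathbb E\,e^{w(U\setminus S)/(2L)}\le\Big(1+\frac{e-1}L\Big)^{kL}\le e^{2k}.$$
The variables $K_0$ and $w(U\setminus S)$ depend on disjoint sets of coordinates, so $\mathbb E\,e^X\le Ne^{2k}$. By Markov's inequality, $\mathbb P(X>\log N+2k+u)\le e^{-u}$ for $u\ge0$. Therefore
$$(\mathbb E\,X^{2k})^{1/(2k)}\le\log N+2k+((2k)!)^{1/(2k)}\le\log N+4k.$$
It follows that $(\mathbb E\,\alpha^{2k})^{1/(2k)}\le(3\log N+6)/(3D)=a$, which implies (8).

### Step 2. Displacement and minors

Let $x\in\sigma$ and write $R(t)=|m_t(x)-v|_1$. On the interval of integration, $1/t\le4kLe^D$. So (6) and (7) give
$$|b(x)-x|_1\le kL+\tfrac98\cdot4kLe^D\cdot3\alpha\le kL(1+14\alpha e^D).\tag{9}$$

Let $J\subset S$ have $j\ge1$ elements, and let $\nabla_J$ denote the gradient in these coordinates. By Cauchy–Schwarz, (6) and Lemma 4(i),
$$\sum_i|\nabla_J\varphi(m_{t,i})|_2\le\Big(\sum_i\varphi'(m_{t,i})^2\Big)^{1/2}\Big(\sum_{l\in J}|\partial_lm_t|_2^2\Big)^{1/2}\le L\Big(\frac{64}3\,j\,tR(t)\Big)^{1/2}.$$
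Integrate against $dt/(Dt)$. Jensen's inequality and (7) give
$$\sum_i|\nabla_Jb_i|_2\le L(64j\alpha)^{1/2}.$$
Hadamard's inequality, applied to the rows of each $j\times j$ minor, gives
$$\Big|\bigwedge_{l\in J}\partial_lb\Big|_1\le\sum_{|T|=j}\prod_{i\in T}|\nabla_Jb_i|_2\le\frac1{j!}\Big(\sum_i|\nabla_Jb_i|_2\Big)^j.$$
The wedge vanishes unless $J\subset W$. Hence
$$\Big|\bigwedge_{l\in J}\partial_lb\Big|_1\le\mathbf 1_{J\subset W}\,L^j\,\frac{(64j\alpha)^{j/2}}{j!}.\tag{10}$$
This also holds for $J=\varnothing$, when both sides equal $1$.

### Step 3. The expected volume

We have $\partial_sF=b(x)-x$ and $\partial_lF=(1-s)e_l+s\,\partial_lb$. Expanding the wedge product gives
$$\Big|\partial_sF\wedge\bigwedge_{l\in S}\partial_lF\Big|_1\le|b(x)-x|_1\sum_{J\subset S}s^{|J|}(1-s)^{k-|J|}\Big|\bigwedge_{l\in J}\partial_lb\Big|_1.$$
Insert (9) and (10) and take expectations. The event $J\subset W$ is independent of $\alpha$. Its probability $L^{-|J|}$ cancels the factor $L^{|J|}$ in (10). The powers of $\alpha$ that occur are at most $k/2+1\le2k$, so (8) applies. Finally,
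$$\binom kj\int_0^1s^j(1-s)^{k-j}\,ds=\frac1{k+1}.$$
We obtain
$$\mathbb E\operatorname{vol}_F(\sigma)\le\Lambda:=L(1+14ae^D)\sum_{j=0}^k\frac{(64aj)^{j/2}}{j!}.\tag{11}$$

### Step 4. Choosing $W$

Each direction set of a $k$-face lies in $W$ with probability $L^{-k}$. By hypothesis 1, with probability at least $1/2$ no direction set in the support of $z$ lies in $W$. By (11), some $W$ in this event satisfies
$$\sum_\sigma|z_\sigma|\operatorname{vol}_F(\sigma)\le2\Lambda\|z\|.$$
For this $W$, the map $b=F(1,\cdot)$ is constant along at least one direction of every face of $z$. Lemma 3 now gives (1).

To deduce (2), use $j^j\le e^jj!$ and Cauchy–Schwarz:
$$\sum_{j\ge0}\frac{(64aj)^{j/2}}{j!}\le\sum_{j\ge0}2^{-j/2}\Big(\frac{(128ea)^j}{j!}\Big)^{1/2}\le\sqrt2\,e^{64ea}\le\sqrt2\,e^{174a}.$$
Also $1+14ae^D\le e^{D+14a}$. Thus $\operatorname{Fill}(z)\le3Le^{D+188a}\|z\|$. Taking $D=14\sqrt{2+\log N}$ gives (2). ∎

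## 5. Proof of Theorem 1

Write $M=\|z\|\ge1$ and $\ell=M^{1/k}$. The support of $z$ has at most $M$ faces.

### Part (b)

Form $A$ by choosing one vertex from each face of the support, and put $L=2\ell$. Both hypotheses of Theorem 2 hold, with $N\le M$. Inequality (2) gives (b).

### Part (a)

We use induction on $k$.

Let $k=1$. The restriction of $z$ to a connected component of its support is a cycle $z'$, and it lies in a face of dimension at most $\|z'\|$. Collapse the coordinates of this face one at a time. No collapse increases the norm, and each changes the cycle by the boundary of a prism of norm at most $\|z'\|$. So $\operatorname{Fill}(z')\le\|z'\|^2$. Summing over components gives $\operatorname{Fill}(z)\le\|z\|^2$.

Now let $k\ge2$. Put $\beta=150^{k+1}$, the constant for $(k-1)$-cycles, and $c=150^{k+2}$. Suppose that (a) fails, and let $z$ be a counterexample of least norm.

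**Small pieces of $z$ have large boundary.** Let $z'$ be the restriction of $z$ to a set of faces, with $0<V:=\|z'\|\le3^{-k-1}M$. We claim that
$$\|\partial z'\|\ge\frac{V^{1-1/k}}{2\beta}.\tag{12}$$

Suppose that $\partial z'$ has a filling $u$ with $\|u\|\le V/2$. Then $z$ is the sum of the cycles $z'-u$ and $z-z'+u$. Their norms are at most $3V/2$ and $M-V/2$, both less than $M$. Since $(3V/2)^{1/k}\le\ell/3$, minimality gives
$$\operatorname{Fill}(z)\le c\cdot\frac{3V}2\cdot\frac\ell3+c\Big(M-\frac V2\Big)\ell=cM\ell,$$
a contradiction. Therefore $V/2<\operatorname{Fill}(\partial z')\le\beta\|\partial z'\|^{k/(k-1)}$, which implies (12).

**Balls contain a definite share of $z$.** Let $v$ be a vertex of a face in the support. For an integer $r\ge k$, let $z_r$ be the restriction of $z$ to the faces contained in $B(v,r)$. Put $V(r)=\|z_r\|\ge1$.

The chain $\partial z_r$ is supported on $(k-1)$-faces in $B(v,r)$. Every $k$-face containing such a face lies in $B(v,r+1)$. Since $\partial z=0$, the chains $\partial z_r$ and $-\partial(z_{r+1}-z_r)$ agree on these $(k-1)$-faces. Hence
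$$\|\partial z_r\|\le2k\big(V(r+1)-V(r)\big).$$
Put $\delta=1/(8k^2\beta)$. As long as $V(r)\le3^{-k-1}M$, inequality (12) gives
$$V(r+1)\ge V(r)\big(1+2k\delta V(r)^{-1/k}\big)\ge\big(V(r)^{1/k}+\delta\big)^k.$$
The last step uses $(1+u)^k\le1+2ku$ for $0\le ku\le1$. With $r_0=k+\lceil k\ell\rceil$, it follows that
$$V(r_0)\ge\min\big\{3^{-k-1}M,\ (k\ell\delta)^k\big\}=\frac M{(8k\beta)^k}.\tag{13}$$

**Applying Theorem 2.** Let $A$ be a maximal set of vertices of the support with pairwise distances greater than $2r_0$. The balls $B(v,r_0)$ for $v\in A$ are disjoint. So (13) gives
$$N=|A|\le(8k\beta)^k.$$
By maximality, each face of the support lies in a ball about a point of $A$ of radius
$$2r_0+k\le3k+2k\ell+2\le6k\ell.$$
Thus Theorem 2 applies with $L=6\ell$.

Take $D=k/2$. Using $\log150<5.02$ and $\log(8k)\le2.7+k/5$, we get
$$a\le\frac4k+2\log(8k)+2(k+1)\log150\le11(k+2).$$
For $j\le k$, we have $64aj\le704k(k+2)\le27^2(k+1)^2$. Consequently
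$$\sum_{j=0}^k\frac{(64aj)^{j/2}}{j!}\le27^ke^{k+1},\qquad1+14ae^D\le155(k+2)e^{k/2}.$$
Now (1) yields
$$\operatorname{Fill}(z)\le1860e\,(k+2)\big(27e^{3/2}\big)^kM\ell\le5100\,(k+2)\,122^kM\ell.$$
Since $(k+2)(122/150)^k\le(k+2)e^{-k/5}<3$, the right side is less than $15300\cdot150^kM\ell$. This is less than $cM\ell$, contradicting the choice of $z$. Part (a) follows.

### CAT(0) cube complexes

As in [13], we use a chain retraction. We include the construction.

A cycle in a CAT(0) cube complex lies in a finite convex subcomplex $Y$. Let $n$ be the number of hyperplanes of $Y$. Identify a vertex of $Q_n$ with a choice of one halfspace for each hyperplane. By the standard duality [11, 12], $Y$ is the full subcomplex of $Q_n$ on those choices in which any two chosen halfspaces intersect.

Let $H,H'$ be disjoint halfspaces of distinct hyperplanes. In the square of the two corresponding coordinates, send the vertex $(H,H')$ to the opposite vertex and fix the other three. Send edges to the corresponding edges and the square to $0$. This defines a chain map. Tensoring with the identity in the other coordinates gives a chain map of $Q_n$ that fixes $Y$. It sends each face either to $0$ or, up to sign, to the face spanned by the images of its vertices.

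Whenever such a fold moves a vertex, the sum of the sizes of its chosen halfspaces strictly increases, where size means the number of vertices of $Y$. Applying all the folds cyclically therefore sends every vertex into $Y$ after finitely many rounds. The composite is a chain retraction onto $Y$ that does not increase norms. Filling the cycle in $Q_n$ and then retracting proves (a) and (b) in $Y$. ∎

## 6. Small values of $k$

For small $k$, better numbers come from Dotterrer's two moves, pushing across a hyperplane and cutting along it, applied to a smallest counterexample.

**Proposition 5.** *Put $\eta_k=2^{1/(k+1)}-1$ and $\gamma_1=1/8$. For $k\ge2$, define $\gamma_k>0$ by $\gamma_k^k=\frac12(\gamma_{k-1}/\eta_k)^{k-1}$. Then $c_k(\mathbb Z_2)\le\gamma_k<d_k$.*

For example, $\gamma_2<0.5$ and $\gamma_3<1.5$, while $d_2>9$ and $d_3>49$. For large $k$ we have $\gamma_k=k^{(1/2+o(1))k}$, which is much weaker than Theorem 1(a).

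*Proof.* The inequality $\gamma_k<d_k$ follows by induction from $d_k=d_{k-1}/\eta_k>1$. The bound $c_1(\mathbb Z_2)\le1/8$ is the base case in [2].

Let $k\ge2$, and let $z$ be a counterexample of least norm $M=\ell^k$. Choose a direction that occurs in $z$, and write
$$z=z_-\times\{0\}+z_+\times\{1\}+z_0\times[0,1],\qquad\partial z_\pm=z_0.$$
Let $M_-,M_+,M_0$ be the three norms. Then $M_0\ge1$, and we may assume $M_+\le M_-$.

Adding $\partial(z_+\times[0,1])$ to $z$ leaves a cycle of norm at most $M-M_0$. Minimality gives $\gamma_k\ell M<M_++\gamma_k\ell(M-M_0)$, so
$$\gamma_k\ell M_0<M_+\le M/2.$$
In particular, $M_0^{1/(k-1)}\le\ell(2\gamma_k)^{-1/(k-1)}$. By induction, $z_0$ has a filling $u$ with
$$\|u\|\le\gamma_{k-1}M_0^{k/(k-1)}\le\eta_k\gamma_k\ell M_0\le\eta_kM_+.$$

Adding $\partial(u\times[0,1])$ to $z$ leaves two cycles, of norms at most $M_\pm+\eta_kM_+<M$. With $q=1+1/k$, we have
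$$(M_++\eta_kM_+)^q+(M_-+\eta_kM_+)^q\le(M_++M_-)^q.$$
Indeed, equality holds when $M_-=M_+$, and the right side has the larger derivative in $M_-$. Therefore
$$\operatorname{Fill}(z)\le\|u\|+\gamma_k\ell(M-M_0)\le\gamma_k\ell M,$$
a contradiction. ∎
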